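# A short proof of the classification of degree 4 symplectic involutions that are hyperbolic over the function field of a conic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quéguiner-Mathieu and Tignol (in characteristic not 2) and Dolphin and Quéguiner-Mathieu (in characteristic 2) classified the anisotropic symplectic involutions of degree 4 that become hyperbolic over the function field of a conic. We give one elementary proof for all characteristics. It uses no invariants of involutions and no computations in Witt groups. In the difficult case, an explicit formula gives the required isomorphism.

## 1. Introduction

Let $F$ be any field, $Q$ a quaternion division algebra over $F$, and $K=F_Q$ the function field of its conic. A quaternion algebra $H$ has a canonical involution $h\mapsto\bar h$ and a norm form $n_H$. We write $\langle\!\langle\lambda\rangle\!\rangle$ for the bilinear form $\langle1,-\lambda\rangle$, and $\mathrm{Ad}_{\langle\!\langle\lambda\rangle\!\rangle}$ for $M_2(F)$ with its adjoint involution.

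All involutions are $F$-linear. An involution $\sigma$ is *anisotropic* if $\sigma(\xi)\xi\neq0$ for all $\xi\ne0$. It is *hyperbolic* if $\sigma(e)=1-e$ for some idempotent $e$.

**Theorem.** *Let $A$ be a central simple $F$-algebra of degree 4 with an anisotropic symplectic involution $\sigma$. Then $\sigma_K$ is hyperbolic if and only if one of the following holds.*

**(a)** *$(A,\sigma)\simeq(Q,\bar{\ })\otimes(H,\tau)$ for some quaternion algebra with involution $(H,\tau)$.*

**(b)** *$(A,\sigma)\simeq\mathrm{Ad}_{\langle\!\langle\lambda\rangle\!\rangle}\otimes(H,\bar{\ })$ for some quaternion algebra $H$ and some $\lambda\in F^\times$ such that $Q\otimes H$ is a division algebra and $\langle\!\langle\lambda\rangle\!\rangle\otimes n_Q\simeq\langle\!\langle\lambda\rangle\!\rangle\otimes n_H$.*

### Previous proofs

The theorem is due to Quéguiner-Mathieu and Tignol [QT, §3.2] in characteristic not 2, where isotropic involutions are also allowed. In characteristic 2 it is due to Dolphin and Quéguiner-Mathieu [DQ, Theorem 3.4].

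The difficult step is to obtain (a) when $A$ contains $Q$. Both proofs use:

- the Knus–Lam–Shapiro–Tignol classification of symplectic involutions by a relative invariant [KMRT, (16.19)];
- the Arason–Pfister Hauptsatz, the subform theorem, a common slot lemma, and index reduction over $K$;
- a lemma on common values of two quadratic forms.

In characteristic 2, the last lemma [DQ, Lemma 3.5] takes a long case analysis and a further result of Hoffmann and Laghribi.

Through the exceptional isomorphism $B_2\equiv C_2$, the theorem corresponds to the description of 5-dimensional $F_Q$-minimal quadratic forms by Hoffmann, Lewis and Van Geel [HLV, Prop. 4.1] and Faivre [Fa, Prop. 5.2.12]. As explained in [CL, §1], Faivre's approach relies on the excellence of $F_Q/F$. Later work gives explicit examples in characteristic 2 [CQ] and treats more singular forms and conics [CL].

### What is new

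The statement is known; the proof is new. When $A$ contains $Q$, we write down an element $g$ that conjugates $Q$ to a $\sigma$-stable subalgebra (Proposition 3). To find $g$, we embed $Q$ in an octonion algebra and solve one linear equation. This replaces the relative invariant, its classification theorem, the Hauptsatz and the lemma on common values.

The only nontrivial fact about $K$ that we need is Lemma 1, which we prove by Euclidean division. It replaces both index reduction and the subform theorem. Thus none of the results listed above is quoted, and no step of the argument depends on the characteristic. We keep from [QT] the division into two cases, according to whether $A$ contains $Q$.

## 2. Standard facts

Besides the basic theory of central simple algebras, we use only the facts in this section. In a quaternion or octonion algebra, $T$ is the trace, $n$ is the norm, and $n(\cdot,\cdot)$ is the polar form of $n$. Thus $n(q,1)=T(q)$. Embeddings preserve $1$.

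**The conic.** In every characteristic, $Q$ has a presentation
$$u_0^2-u_0=a,\qquad u_0u_1+u_1u_0=u_1,\qquad u_1^2=b, \tag{1}$$
with $a\in F$ and $b\in F^\times$. Then $K=F(t)(\theta)$, where $\theta^2-\theta=a+bt^2$. This quadratic extension of $F(t)$ splits $Q$.

**Involutions.** Let $H$ be a quaternion algebra, and let $\dagger$ be the conjugate transpose on matrices over $H$. An invertible $G=G^\dagger\in M_2(H)$ defines the involution $\mathrm{ad}_G(\xi)=G^{-1}\xi^\dagger G$. Congruent matrices define isomorphic involutions, and $G=\mathrm{diag}(1,-\mu)$ gives $\mathrm{Ad}_{\langle\!\langle\mu\rangle\!\rangle}\otimes(H,\bar{\ })$.

- **(I1)** If $\mathrm{ad}_G$ is hyperbolic, then $w^\dagger Gw=0$ for some nonzero $w\in H^2$. Indeed, the idempotent $e$ satisfies $e^\dagger Ge=0$, so any nonzero column of $e$ will do.
- **(I2)** If $H$ is a division algebra, every anisotropic symplectic involution on $M_2(H)$ is isomorphic to $\mathrm{ad}_{\mathrm{diag}(1,-\mu)}$ for some $\mu\in F^\times$. Indeed, it is adjoint to a hermitian form $h$ with all $h(w,w)\in F$ [KMRT, (4.2)], which we diagonalize and scale.
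- **(I3)** Let $\gamma$ be the tensor product of the canonical involutions on $Q\otimes H$. Every symplectic involution on $Q\otimes H$ has the form $\xi\mapsto x^{-1}\gamma(\xi)x$, where $x$ is a unit of the form $\eta-\gamma(\eta)$. This is the Skolem–Noether description of involutions [KMRT, (2.7), (2.23)].

**Octonions** [SV, Chapter 1]. For $\mu\in F^\times$, the Cayley–Dickson double $O(H,\mu)=H\oplus H\ell$ is an octonion algebra with
$$T(p+q\ell)=T(p),\qquad n(p+q\ell)=n(p)-\mu\,n(q).$$
The following hold in an octonion algebra $O$.

- **(O1)** The norm is multiplicative, and the units are the elements of nonzero norm. On a quaternion subalgebra, $T$ and $n$ restrict to its own trace and norm.
- **(O2)** Any two elements generate an associative subalgebra, and $(\alpha\beta)(\delta\alpha)=\alpha(\beta\delta)\alpha$ (Moufang's identity).
- **(O3)** If $k$ is orthogonal to a quaternion subalgebra $B$ and $\lambda=-n(k)\neq0$, then $O=B\perp Bk$. Hence $n_O\simeq\langle\!\langle\lambda\rangle\!\rangle\otimes n_B$.
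- **(O4)** If $O$ is not a division algebra, it is the unique split octonion algebra. In particular it is isomorphic to $O(Q,1)$.

## 3. A descent lemma

The next lemma is known. For associative algebras it is Merkurjev's index reduction theorem for conics, and for octonion algebras it follows from the subform theorem. We prove both cases at once. The use of Euclidean division goes back to Cassels and Pfister and, for index reduction, to Tignol [Ti]. Reading off $Q$ from a linear polynomial is as in [QT, Prop. 1.1].

**Lemma 1.** *Let $D$ be a central simple algebra or an octonion algebra over $F$. If $D$ is a division algebra and $D_K$ is not, then $Q$ embeds in $D$.*

*Proof.* Put $f=a+bt^2$, $D[t]=D\otimes F[t]$ and $D(t)=D\otimes F(t)$. The degree in $t$ extends from $D[t]$ to $D(t)$ and is additive on products. In particular, $D(t)$ is a division algebra.

A nonzero non-unit of $D_K=D(t)\oplus D(t)\theta$ can be written $s(z-\theta)$ with $s,z\in D(t)$ and $s\neq0$. Then $z-\theta$ is a non-unit, and so is
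$$(z-\theta)(z-1+\theta)=z^2-z-f\in D(t).$$
Hence $z^2-z=f$.

Among all solutions $z\in D(t)$ of this equation and all nonzero $d\in D[t]$ with $zd\in D[t]$, choose a pair with $\deg d$ minimal. Since $\deg f=2$, we have $\deg z=1$. Write $z=w+r$ with $w\in D[t]$, $\deg w=1$ and $\deg r<0$. The element
$$m:=f+w-w^2=wr+rw+r^2-r$$
is a polynomial of degree at most $0$, so $m\in D$.

Suppose $m\neq0$, so that $r\neq0$. In the associative $F(t)$-algebra generated by $r$ and $z$ we have
$$rz=z+f-wz=(1-w)r+m.$$
Hence $z'=rzr^{-1}=1-w+mr^{-1}$ is another solution. Since $rd=zd-wd\in D[t]$, the element $d'=(rd)m$ is a nonzero polynomial with $\deg d'<\deg d$. By associativity or (O2),
$$z'd'=(1-w)d'+(mr^{-1})\bigl((rd)m\bigr)=(1-w)d'+mdm\in D[t].$$
This contradicts minimality.

Thus $m=0$, that is, $w^2-w=a+bt^2$. Writing $w=u_0+u_1t$ and comparing coefficients gives the relations (1) in $D$. Since $Q$ is simple, it embeds in $D$. ∎

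**Corollary 2.** *If the norm of $O(H,\mu)$ is isotropic over $K$, then $Q$ embeds in $O(H,\mu)$.*

*Proof.* Apply Lemma 1 if $O(H,\mu)$ is a division algebra, and (O4) otherwise. ∎

## 4. The conjugating element

**Proposition 3.** *Let $H$ be a quaternion algebra and $\sigma$ an anisotropic symplectic involution on $A=Q\otimes H$. If $\sigma_K$ is hyperbolic, then $(A,\sigma)\simeq(Q,\bar{\ })\otimes(H,\tau)$ for some involution $\tau$ on $H$.*

*Proof.* Regard $Q$ and $H$ as commuting subalgebras of $A$, and write $\sigma(\xi)=x^{-1}\gamma(\xi)x$ as in (I3). It suffices to find a unit $g\in A$ such that
$$c:=\gamma(g)\,x\,g\in H. \tag{2}$$
Indeed, we then have $\sigma(g\xi g^{-1})=g\bigl(c^{-1}\gamma(\xi)c\bigr)g^{-1}$ for all $\xi\in A$. So conjugation by $g$ is an isomorphism from $(Q,\bar{\ })\otimes(H,\tau)$ to $(A,\sigma)$, where $\tau(h)=c^{-1}\bar hc$.

Consider the usual model of the Albert quadratic space (compare [KMRT, §16]):
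$$V=\{\,j-p\ :\ j\in Q,\ p\in H,\ T(j)=T(p)\,\}.$$
The formula $(j-p)^*=j-\bar p$ defines a bijective linear map $V\to V$. For $v=j-p\in V$ we have
$$\gamma(v)=-v,\qquad vv^*=v^*v=j^2-T(j)j+n(p)=n(p)-n(j). \tag{3}$$
For $s\in Q$ and $h\in H$, the element $sh-\gamma(sh)=T(h)s-T(s)\bar h$ lies in $V$. Hence $x\in V$. Write
$$x=y-y'\quad(y\in Q,\ y'\in H,\ T(y)=T(y')),\qquad \mu=xx^*=n(y')-n(y).$$
Here $\mu\neq0$, because $x$ is a unit and $x^*\neq0$. If $y\in F$, then $g=1$ satisfies (2). So assume $y\notin F$.

**Step 1: embed $Q$ in $O(H,\mu)$.** Since $y$ is not a scalar, we may identify $Q_K$ with $M_2(K)$ so that $y$ is a companion matrix. Then $A_K=M_2(H_K)$ and $\gamma(\xi)=J^{-1}\xi^\dagger J$, and we have
$$y=\begin{pmatrix}0&-n(y)\\1&T(y)\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Jx=\begin{pmatrix}1&\overline{y'}\\y'&n(y)\end{pmatrix}.$$
Thus $\sigma_K=\mathrm{ad}_{Jx}$. For a column $w$ with entries $w_1,w_2\in H_K$,
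$$w^\dagger(Jx)w=n(w_1+\overline{y'}w_2)-\mu\,n(w_2).$$
By (I1), the norm of $O(H,\mu)$ is isotropic over $K$. Corollary 2 gives an embedding $\iota\colon Q\to O(H,\mu)$.

**Step 2: solve one linear equation.** The solutions $j\in Q$ of
$$n\bigl(\iota(j),\,y'+\ell\bigr)=n(j,y)$$
form a subspace of dimension at least $3$. Choose a solution $j\notin F+Fy$, and write $\iota(j)=p+q\ell$ with $p,q\in H$. Since $\iota$ preserves trace and norm, and by the choice of $j$,
$$T(p)=T(j),\qquad n(p)-n(j)=\mu\,n(q),\qquad n(p,y')-n(j,y)=\mu\,T(q).$$
From now on we compute in $A$. The element $v=j-p$ lies in $V$. By (3) and its polarization,
$$vv^*=\mu\,n(q),\qquad v^*x+x^*v=\mu\,T(q).$$
Multiplying the second equation on the right by $v^*$ gives
$$v^*xv^*=\mu\,(q+\bar q)\,v^*-\mu\,\bar qq\,x^*. \tag{4}$$

**Step 3: the formula.** Put
$$\boxed{\,g=v^*-x^*q.\,}$$
Then $\gamma(g)=-v^*+\bar qx^*$ and $xg=xv^*-\mu q$. Using (4),
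$$\begin{aligned}
c=\gamma(g)xg&=-v^*xv^*+\mu v^*q+\mu\bar qv^*-\mu\bar qx^*q\\
&=\mu\,(v^*q-qv^*)+\mu\,\bar q\,(qx^*-x^*q).
\end{aligned}$$
Both $v^*$ and $x^*$ lie in $Q+H$, and $q$ commutes with $Q$. So both commutators lie in $H$, and therefore $c\in H$.

**Step 4: $g$ is a unit.** We have $g\in j+yH+H$, and $1,y,j$ are linearly independent elements of $Q$. Hence $gh\neq0$ for every nonzero $h\in H$. Since $\sigma$ is anisotropic,
$$\bar h\,c\,h=x\,\sigma(gh)\,gh\neq0\qquad\text{for all nonzero }h\in H.$$
Taking $h=1$ gives $c\neq0$. Taking $h=c$ then gives $n(c)\neq0$. So $c$ is a unit, and hence so is $g$. ∎

## 5. Proof of the theorem

**Necessity.** Suppose $\sigma_K$ is hyperbolic. If $Q$ embeds in $A$, then $A\simeq Q\otimes H$, where $H$ is the centralizer of $Q$. Proposition 3 gives (a).

Suppose $Q$ does not embed in $A$. Since $A_K$ is not a division algebra, neither is $A$, by Lemma 1. So $A\simeq M_2(H)$ for some quaternion algebra $H$.

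If $Q\otimes H\simeq M_2(H')$ for a quaternion algebra $H'$, then $A$ and $Q\otimes H'$ are Brauer equivalent of the same degree. They are then isomorphic, contrary to our assumption. Thus $Q\otimes H$ is a division algebra, and so is $H$.

By (I2) we may take $\sigma=\mathrm{ad}_{\mathrm{diag}(1,-\mu)}$. By (I1), the norm of $O=O(H,\mu)$ is isotropic over $K$. By Corollary 2 we may therefore regard $Q$ as a subalgebra of $O$.

Both $Q$ and $H$ contain $1$, so $\dim(Q+H)\le7$. Choose a nonzero $k\in O$ orthogonal to both. Since $H^\perp=H\ell$, we have $k=q\ell$ with $0\ne q\in H$. Put $\lambda=-n(k)=\mu\,n(q)\neq0$. Applying (O3) to $Q$ and to $H$ gives
$$\langle\!\langle\lambda\rangle\!\rangle\otimes n_Q\simeq n_O\simeq\langle\!\langle\lambda\rangle\!\rangle\otimes n_H.$$
Finally, multiplying the second basis vector of $H^2$ by $q$ changes $\mathrm{diag}(1,-\mu)$ into $\mathrm{diag}(1,-\lambda)$. This proves (b).

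**Sufficiency.** In case (a), a rank one idempotent $e\in Q_K\simeq M_2(K)$ satisfies $\bar e=1-e$. So $\sigma_K$ is hyperbolic.

In case (b), the form $\langle\!\langle\lambda\rangle\!\rangle\otimes n_H$ is isotropic over $K$, because $n_Q$ is. So $n(p)=\lambda n(q)$ for some $p,q\in H_K$, not both zero. If $H_K$ is a division algebra, then $\lambda=n(pq^{-1})$. If $H_K$ is split, every scalar is a norm.

In either case $\lambda$ is a norm from $H_K$, so we may take $\sigma_K=\mathrm{ad}_{\mathrm{diag}(1,-1)}$. Choose $s\in H$ with $s+\bar s=1$. Then
$$e=\begin{pmatrix}s&\bar s\\ s&\bar s\end{pmatrix}\quad\text{satisfies}\quad e^2=e,\qquad \sigma_K(e)=\begin{pmatrix}\bar s&-\bar s\\-s&s\end{pmatrix}=1-e.$$
Hence $\sigma_K$ is hyperbolic. ∎

The two cases exclude each other, since $A\otimes Q$ has index at most 2 in case (a) and index 4 in case (b).
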